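\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Add}{\textsc{add}}
\newcommand{\Test}{\textsc{test}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\title{Pushing Blocks via Shift Systems:\\
PSPACE-completeness of Push-$*$ in Four Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Push-$*$, the pushing-block puzzle with an agent of unlimited
strength and no fixed blocks, is PSPACE-complete, even on boards with only four
rows. The puzzle was shown NP-hard in 2000 and was the last unclassified member
of the Push-$k$(F) family. It had been conjectured to be NP-complete; our result
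refutes this unless $\mathrm{NP}=\mathrm{PSPACE}$. In place of walled-off
gadgets, the reduction uses a reconfiguration problem on difference constraints,
which encodes a computation in the lengths of runs of blocks.
\end{abstract}

\section{Introduction}

A \defn{Push-$*$} puzzle is a rectangular board whose squares are either empty
or hold a unit block, together with an agent on an empty square and a goal
square. The agent moves horizontally or vertically, one square at a time. If it
moves into a block, then the whole run of consecutive blocks ahead of it advances
by one square, which requires an empty square at the far end of the run. Nothing
may leave the board. The question is whether the agent can reach the goal.
In \defn{Push-$k$} the run may contain at most $k$ blocks, and in the \defn{-F}
variants some blocks are fixed to the board.

The study of these puzzles goes back to Dhagat and O'Rourke \cite{DO92}.
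PSPACE-completeness was proved for Push-$*$F by Bremner, O'Rourke, and Shermer
\cite{BOS94}, and for Push-$k$F with $k\ge2$ by Demaine, Hearn, and Hoffmann
\cite{DHH02}. Ani, Chung, Demaine, Diomidova, Hendrickson, and Lynch
\cite{ACD24} proved it for Push-1F and for Push-$k$ with $k\ge2$. They left two
cases open, conjecturing that Push-1 is PSPACE-complete and that Push-$*$ is
NP-complete. The first conjecture was confirmed in 2025, independently by the
MIT Hardness Group \cite{MIT25} and by DeStefano and Liang \cite{DL25}; the
latter name Push-$*$ as the one remaining case. To our knowledge, the best lower
bound for Push-$*$ has remained Hoffmann's NP-hardness result
\cite{Hof00,DDHO03}.

In this paper, we settle that case.

\begin{theorem}\label{thm:main}
Push-$*$ is PSPACE-complete, even on boards with four rows.
\end{theorem}

Because a Push-$*$ puzzle is also a Push-$*$F puzzle, this strengthens the
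theorem of \cite{BOS94} in two ways at once: it needs no fixed blocks, and it
needs only constant height.

To see where the difficulty lies, recall that Push-$k$ reductions build walls
from thick masses of blocks. In Push-$*$, thickness is useless. The agent can dig
into a wall whenever there is an empty square somewhere behind it, so distant
gadgets interfere with each other.

We therefore do not try to isolate anything. Our main construction is a road with
three lanes, filled with long horizontal bars, along which the agent drives back
and forth. It can pass a bar in the middle lane only through a gap in the top or
bottom lane. Each outer lane has a limited supply of empty squares, so the choices
of which bars to pass on which side compete with each other. Certain ``switch''
bars are so long that changing their side takes all the spare room on the road.
This is possible only if no room is wasted anywhere else, and we choose the other
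lengths so that wasting no room amounts to passing a sequence of arithmetic
tests. The tests verify that the change is a legal move of Nondeterministic
Constraint Logic.

The agent may also misbehave, in two ways. It may push vertically. We detect this
with a final check, following the idea of postselection from \cite{ACD24},
although our check counts the empty squares in entire rows and does not use their
framework. It may also wreck the road behind it and repair it later. We handle
this by recording, for each bar, how the agent will \emph{next} pass it. These
future choices always fit together, whatever the board looks like at present.

Two other precedents deserve mention. Rationing empty squares on a nearly full
board is the basis of Hoffmann's reduction \cite{Hof00}. Hardness of
reconfiguring sums of small numbers was shown for subset sum by Ito and Demaine
\cite{ID14} and by Cardinal et al.\ \cite{CDEHW18}. Our intermediate problem is
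in the same spirit, but we do not use their results.

A Push-$*$ configuration takes polynomial space to store, so the problem lies in
$\mathrm{NPSPACE}=\mathrm{PSPACE}$ \cite{Sav70}. It remains to prove hardness.
Section~\ref{sec:ncl} recalls Constraint Logic. Section~\ref{sec:shift} introduces
shift systems, our abstraction of the road, and Section~\ref{sec:hard} proves them
PSPACE-hard. Section~\ref{sec:push} implements them in Push-$*$.
Section~\ref{sec:open} lists open problems.

\section{Constraint Logic}\label{sec:ncl}

An \defn{AND/OR constraint graph} is a 3-regular multigraph in which the edge
weights at each vertex are $1,1,2$ or $2,2,2$. An orientation is \defn{legal} if
every vertex has incoming weight at least $2$. A \defn{move} reverses one edge
and must preserve legality.

\begin{theorem}[Hearn and Demaine \cite{HD05}]\label{thm:ncl}
Given an AND/OR constraint graph, a legal orientation, and a target edge, it is
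PSPACE-complete to decide whether some sequence of moves reverses the target edge.
\end{theorem}

Number the edges $1,\dots,n$ so that the target is edge $1$. We write orientations
as vectors $x\in\{-1,1\}^n$, with the initial one being $(1,\dots,1)$.

A \defn{rule} for edge $j$ is a partial assignment that gives $j$ the value $0$
and orients the (at most four) other edges sharing an endpoint with $j$, in such a
way that the endpoints of $j$ are satisfied under both orientations of $j$. A
vector $y\in\{-1,0,1\}^n$ \defn{matches} a rule if it extends it. Thus
\begin{equation}\label{eq:rule}
\parbox{0.85\linewidth}{edge $j$ can be reversed in a legal orientation $x$ if and
only if the vector obtained from $x$ by setting $x_j$ to $0$ matches some rule.}
\end{equation}
Number all the rules $0,\dots,K-1$, where $K\le16n$. We may assume $K\ge1$, since
otherwise no move is ever possible.

\section{Shift Systems}\label{sec:shift}

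\begin{definition}
A \defn{shift system} consists of an odd integer $m\ge3$, a positive integer $A$,
nonempty finite sets $C_0,\dots,C_m\subset\mathbb Z$ with $C_0=C_m=\{0\}$, and
integers $\omega_0,\dots,\omega_m$ with $\omega_0=\omega_m=0$. All numbers are
written in unary. A \defn{state} is a vector $c\in C_0\times\dots\times C_m$.
A \defn{witness} for $c$ is an integer vector $(s_0,\dots,s_{m+1})$ such that
\begin{align}
& s_0=0,\qquad s_{m+1}=A, \tag{W1}\\
& s_{k+1}\ge s_k-\omega_k && (0\le k\le m), \tag{W2}\\
& s_{k+1}+c_k\ge s_{k-1}+c_{k-1} && (1\le k\le m). \tag{W3}
\end{align}
A state is \defn{feasible} if it has a witness, and \defn{final} if it has a
witness with $s_1\ge2A$.
\end{definition}

On the road, the middle-lane bars will form $m$ groups, passed alternately below
and above. The number $c_k$ says where group $k$ ends and group $k+1$ begins, and
$s_k$ says how far group $k$ is displaced. Condition (W2) keeps the groups in
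order, and (W3) leaves room in an outer lane for a bar between groups $k-1$ and
$k+1$.

We use two notions of solution. The agent will be able to carry out the stronger
one, and any successful play will yield the weaker one.

\begin{definition}
Fix a feasible initial state $c^0$. A \defn{weak solution} is a sequence of
feasible states from $c^0$ to a final state in which consecutive states differ in
at most one coordinate. It is a \defn{strong solution} if, in addition, each change
is between neighboring elements of the sorted set $C_k$, and every two consecutive
states have a common witness.
\end{definition}

Witnesses tolerate small errors.

\begin{lemma}\label{lem:round}
Suppose a real vector $s$ satisfies (W1) and violates each inequality of (W2) and
(W3) by less than $1/(m+2)$. Then $c$ is feasible. If also $s_1\ge2A$, then $c$ is
final.
\end{lemma}

\begin{proof}
Write (W1) as $s_{m+1}-s_0=A$ and the extra condition as $s_1-s_0\ge2A$. We get a
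system of difference constraints with integer constants on $m+2$ variables. Such a
system has an integer solution, computable by shortest paths, unless its constraint
graph has a simple cycle of negative weight. That cycle would have at most $m+2$
edges and weight at most $-1$, so $s$ would violate one of its constraints by at
least $1/(m+2)$. Finally, translate the solution so that $s_0=0$.
\end{proof}

The following change of variables exposes a running sum. Put $\eps_k=(-1)^{k+1}$,
and for a state $c$ and a vector $s$ define
\[
z_k=\eps_1c_1+\dots+\eps_kc_k,\qquad e_k=s_k-\eps_kz_{k-1},
\]
where $z_{-1}=z_0=0$. One can think of $e_k$ as the room wasted so far in one of
the two outer lanes.

\begin{lemma}\label{lem:waste}
Conditions (W1), (W3), and the cases $k=0,m$ of (W2) together are equivalent to
\begin{equation}\label{eq:chains}
0=e_0\le e_2\le\dots\le e_{m+1}=A+z_m,\qquad
0\le e_1\le e_3\le\dots\le e_m\le A-z_m.
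\end{equation}
If $c_k=0$, then case $k$ of (W2) is equivalent to
\begin{equation}\label{eq:test}
e_{k+1}-e_k\ge2\eps_kz_k-\omega_k.
\end{equation}
\end{lemma}

\begin{proof}
We have $\eps_{k+1}(z_k-z_{k-2})=c_{k-1}-c_k$, so (W3) says $e_{k+1}\ge e_{k-1}$.
Next, $e_0=s_0$ and $e_1=s_1$. As $m$ is odd and $c_m=0$, we also have
$e_m=s_m-z_m$ and $e_{m+1}=s_{m+1}+z_m$. This gives \eqref{eq:chains}. For
\eqref{eq:test}, use $e_{k+1}-e_k=s_{k+1}-s_k+\eps_k(z_k+z_{k-1})$.
\end{proof}

\section{Shift Systems are PSPACE-hard}\label{sec:hard}

In this section, we prove the following.

\begin{theorem}\label{thm:shift}
From an instance of the problem in Theorem~\ref{thm:ncl}, one can compute in
polynomial time a shift system and a feasible initial state such that
\begin{enumerate}
\item if the target edge can be reversed, then there is a strong solution; and
\item if there is a weak solution, then the target edge can be reversed.
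\end{enumerate}
\end{theorem}

\subsection{The Program}

We describe the system as a straight-line program with one integer register $z$,
initially $0$. An instruction $\Add\ X$ adds a nondeterministically chosen element
of $X$ to $z$. An \defn{upper test} checks $z\le u$, and a \defn{lower test} checks
$z\ge l$. A \defn{run} is any choice of the added elements; it may pass or fail
each test.

Let $P=3K$ and $B=6K$. Let $A'$ be a multiple of $P$, fixed below, and let
$A=A'+K$. The program is as follows.
\begin{enumerate}
\item $\Add\ \{0,\dots,K-1\}$. (This guesses a rule.)
\item For $i=1,\dots,n$:
\begin{enumerate}
\item $\Add\ \{-A,A\}$. We call this \defn{switch $i$}.
\item $\Add$ the set of multiples of $P$ in $[-A',A']$, or in $[-A',0]$ when $i=1$.
We call this \defn{ramp $i$}.
\item For each rule $q$ and each $v\in\{-1,0,1\}$ such that rule $q$ assigns to
edge $i$ a value other than $v$, with $f=q+vK$:
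\[
\Add\ \{-P,0,P\};\qquad \Test\ z\le f+P-1;\qquad \Test\ z\ge f+1.
\]
\item $\Add$ the set of multiples of $K$ in $[-B,B]$; \ $\Test\ z\le K-1$; \
$\Test\ z\ge0$.
\end{enumerate}
\item $\Add\ \{-(K-1),\dots,0\}$.
\end{enumerate}
Number the instructions $1,\dots,m-1$. Insert $\Add\ \{0\}$ just before upper
tests, as needed, so that upper tests get odd numbers and lower tests get even
numbers. Append one more $\Add\ \{0\}$ if needed to make $m$ odd. The value of $m$
does not depend on $A'$, so we can now set $A'=2B(m+1)$. We call an addition
\defn{small} if it is neither a switch nor a ramp. All small summands and all test
bounds have absolute value at most $B$.

For $y\in\{-1,0,1\}^n$, a \defn{$y$-run} is a run in which switch $i$ adds $y_iA$.
Here we exceptionally let a switch add $0$.

\begin{lemma}\label{lem:program}
If some $y$-run passes all tests, then $y$ matches a rule. Conversely, if $y$
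matches a rule and $y_1\ne-1$, then there is a $y$-run that passes all tests, in
which ramp $i$ adds $-y_iA'$, the register satisfies $|z|\le2A$ throughout, and
$z=0$ at the end.
\end{lemma}

\begin{proof}
Consider a $y$-run that passes all tests, and let $q$ be its guess. Step~2 adds
only multiples of $K$, so by the tests in (d), every iteration begins with $z=q$.
Throughout part (c) of iteration $i$ we then have $z\equiv q+y_iK\pmod P$. The
tests for a pair $(q,y_i)$ would therefore fail, so that pair is not listed. Hence
$y$ matches rule $q$.

Conversely, guess a rule $q$ that $y$ matches. After ramp $i$ the register holds
$z^*=q+y_iK$. The $3K$ numbers $q'+vK$ fill the interval $[-K,2K-1]$ and are
distinct modulo $P$. So $z^*\not\equiv f\pmod P$ for every $f$ occurring in (c),
and the interval $[f+1,f+P-1]$ contains $z^*$ or $z^*+P$. We move to that value
each time. In (d) we return to $q$, and in step~3 to $0$.
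\end{proof}

The shift system is now defined by
\[
(C_k,\omega_k)=
\begin{cases}
(\eps_kX,\ 6A) & \text{if instruction $k$ is }\Add\ X,\\
(\{0\},\ 2u) & \text{if instruction $k$ is }\Test\ z\le u,\\
(\{0\},\ -2l) & \text{if instruction $k$ is }\Test\ z\ge l.
\end{cases}
\]
All of its numbers are polynomial in $n$. States correspond to runs, and $z_k$ is
the register after instruction $k$. Test $k$ is passed exactly when
\begin{equation}\label{eq:pass}
2\eps_kz_k\le\omega_k.
\end{equation}
A feasible state need not pass the tests.

The \defn{orientation} of a state is the vector $x$ for which switch $i$ adds
$x_iA$. A \defn{rest state} for $x$ is a state with orientation $x$ in which each
ramp $i$ adds $-x_iA'$. We take $c^0$ to be any rest state for $(1,\dots,1)$.

\subsection{From Moves to a Strong Solution}

Every witness in this subsection has $|s_k|\le3A$ for all $k$, so (W2) holds
automatically at additions.

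\begin{lemma}\label{lem:rest}
All rest states for an orientation $x$ have a common witness.
\end{lemma}

\begin{proof}
Let $s_{m+1}=A$, which is at least $2B(m+1)$. For $k\le m$ let $s_k=2Bk$, except
that $s_k=2Bk-c_{k-1}$ when $k$ is a ramp. This vector depends only on $x$.
Condition (W2) holds at $0$ and $m$. It holds at each test $k$, because there
$s_{k+1}-s_k=2B\ge|\omega_k|$.

For (W3), note that $|c_k-c_{k-1}|=K$ whenever $k$ is a ramp. If $k$ is a ramp,
then $s_{k+1}-s_{k-1}=4B\ge K$, as required. If $k$ is not a ramp, then
$s_{k+1}+c_k\ge2B(k+1)-B$ and $s_{k-1}+c_{k-1}\le2B(k-1)+B$.
\end{proof}

In particular $c^0$ is feasible. Moreover, strong steps lead from any rest state
for $x$ to any other, by changing one small addition at a time.

\begin{proof}[Proof of Theorem~\ref{thm:shift}(1)]
Take a sequence of moves ending with the first reversal of edge $1$. Suppose we are
at a rest state for $x$, and the next move reverses edge $j$. Let $y$ be $x$ with
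$x_j$ set to $0$. By \eqref{eq:rule}, Lemma~\ref{lem:program} provides a $y$-run;
let $z_k$ denote its register values. Let switch $j$ be instruction $p$. In this
run, instructions $p$ and $p+1$ both add $0$. Let $c(u,v)$ be the state that agrees
with the run except that they add $u$ and $v$ instead.

The state $c(x_jA,-x_jA')$ is a rest state for $x$, so we can go there. We then
follow the path
\begin{equation}\label{eq:path}
c(x_jA,-x_jA')\to\dots\to c(x_jA,0)\to c(-x_jA,0)\to\dots\to c(-x_jA,x_jA'),
\end{equation}
changing the ramp in steps of $P$. It ends at a rest state for the new orientation.
If $j=1$, we stop at $c(-A,0)$ instead.

To find common witnesses, define for $|t|\le A$ the vector $s^{(t)}$ by
\[
s^{(t)}_k=\eps_kz_{k-1}+
\begin{cases}0&k\le p,\\ t&k=p+1,\\ A&k\ge p+2.\end{cases}
\]
At each test $k$ we have $s^{(t)}_{k+1}-s^{(t)}_k=-2\eps_kz_k\ge-\omega_k$ by
\eqref{eq:pass}. With respect to the state $c(u,v)$, whose register ends at $u+v$,
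the wasted room is
\[
e_k=0\quad(k\le p),\qquad e_{p+1}=t-\eps_{p+1}u,\qquad
e_k=A-\eps_k(u+v)\quad(k\ge p+2).
\]
By Lemma~\ref{lem:waste}, $s^{(t)}$ is a witness for $c(u,v)$ whenever
\[
|u+v|\le A\qquad\text{and}\qquad 0\le t-\eps_{p+1}u\le A-\eps_{p+1}(u+v).
\]
All states in \eqref{eq:path} have $|u+v|\le A$. So $t=\eps_{p+1}u$ serves all of
them with a given $u$, and $t=A$ serves both $c(A,0)$ and $c(-A,0)$.

Finally, let $j=1$, so that $p=2$. For the state $c(-A,0)$, the witness $s^{(A)}$
has $e_3=2A$. Raising $s_1=e_1$ from $0$ to $2A$ preserves \eqref{eq:chains} and
affects no test. Hence this state is final.
\end{proof}

\subsection{From a Weak Solution to Moves}

The key point is that a switch can change only when the state halfway through the
change passes every test.

\begin{lemma}\label{lem:flip}
Suppose two feasible states differ only at switch $j$. Let $y$ be their orientation
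with coordinate $j$ set to $0$. Then $y$ matches a rule.
\end{lemma}

\begin{proof}
Let switch $j$ be instruction $p$, and for $\theta=\pm1$ let $c^\theta$ be the
state in which it adds $\theta A$. Let $z_k$ be the register values of the $y$-run
that agrees with both states elsewhere. The register of $c^\theta$ is $z_k$ for
$k<p$ and $z_k+\theta A$ for $k\ge p$. Fix a witness for $c^\theta$, with wasted
room $e^\theta_k$.

By \eqref{eq:chains}, $|z_m+\theta A|\le A$ for both signs, so $z_m=0$. Then
\eqref{eq:chains} shows that all $e^\theta_k$ lie in $[0,2A]$, and that
$e^\theta_k=0$ whenever $\eps_k=\theta$.

For a test $k<p$, take $\theta=-\eps_k$. Then $e^\theta_{k+1}=0$, and
\eqref{eq:test} gives $0\ge2\eps_kz_k-\omega_k$. For a test $k>p$, take
$\theta=\eps_k$. Then $e^\theta_k=0$, and \eqref{eq:test} gives
$2A\ge2\eps_kz_k+2A-\omega_k$. In both cases \eqref{eq:pass} holds, so
Lemma~\ref{lem:program} applies.
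\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}(2)]
By Lemma~\ref{lem:flip} and \eqref{eq:rule}, the orientations along a weak solution
change only by legal moves. It remains to show that a final state has $x_1=-1$.

Take a witness with $e_1=s_1\ge2A$, and let $k$ be the first test, an upper test.
By \eqref{eq:chains}, $e_k\ge2A$ and $e_k+e_{k+1}\le2A$, so $e_{k+1}-e_k\le-2A$. If
$x_1=1$, then $z_k\ge A-A'-B\ge-B$, and \eqref{eq:test} gives $e_{k+1}-e_k\ge-4B$.
This contradicts $A>2B$.
\end{proof}

\section{Push-$*$ is PSPACE-complete}\label{sec:push}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:ncl} and~\ref{thm:shift}
together with the next statement.

\begin{theorem}\label{thm:board}
From a shift system and a feasible initial state, one can compute in polynomial
time a Push-$*$ puzzle with four rows such that
\begin{enumerate}
\item if the system has a strong solution, then the puzzle is solvable; and
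\item if the puzzle is solvable, then the system has a weak solution.
\end{enumerate}
\end{theorem}

\subsection{The Board}

We first lay out intervals on the real line and then scale them to the grid. Let
\[
U=A+\sum_{k=0}^m\omega_k,\qquad
E=2A+U+2\max_k|\omega_k|+\max_k\max_{a\in C_k}|a|+1,\qquad h=6E.
\]
Summing (W2) for $c^0$ shows that $U\ge0$. Put $o_k=kh$ for $0\le k<m$, put
$o_m=2mh$, and let
\[
r_k=o_k-o_{k-1}+\omega_{k-1}+\omega_k\ \ge\ 5E\qquad(1\le k\le m).
\]

The points $o_k+a$, for $0\le k\le m$ and $a\in C_k$, cut $[0,o_m]$ into $N\ge m$
intervals, which we call \defn{pieces}. For $1\le k\le m$, the piece
$[o_{k-1}+\max C_{k-1},\ o_k+\min C_k]$ is the \defn{anchor} $H_k$. The pieces
between $H_k$ and $H_{k+1}$ are the \defn{loose pieces at joint $k$}. Given a state
$c$, \defn{group $k$} consists of the pieces in $[o_{k-1}+c_{k-1},\ o_k+c_k]$; it
always contains $H_k$.

Let $s$ be a witness for $c$, and set $S_k=s_k+\omega_0+\dots+\omega_{k-1}$. By
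(W1) and (W2), $0=S_0\le S_1\le\dots\le S_{m+1}=U$. A \defn{layout} for $(c,s)$
translates group $k$ to the right by $S_k$. It also places a \defn{rod} $R_k$, an
interval of length $r_k$ with integer endpoints, inside
\begin{equation}\label{eq:slot}
[\,o_{k-1}+c_{k-1}+S_{k-1},\ \ o_k+c_k+S_{k+1}\,]
\end{equation}
for each $1\le k\le m$. This is the space between groups $k-1$ and $k+1$, and (W3)
says exactly that the rod fits. We require $R_1$ to be flush left, starting at $0$,
and $R_m$ to be flush right, ending at $o_m+U$.

Now let $F=4(m+2)(N+2)$ and $L=F(o_m+U)$. The board has rows $0,1,2,3$ from top to
bottom and columns $0,\dots,9L$. We write squares as (row, column). An interval
$[u,v]$ is \defn{drawn} as a bar of blocks in columns $Fu+1,\dots,Fv-1$. Compute a
witness and a layout for $c^0$, and fill the board as follows; see
Figure~\ref{fig:board}.

\begin{itemize}
\item \textbf{Row 1.} Draw the odd rods. Extend $R_1$ left to column $0$, and extend
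$R_m$ right to column $3L-1$. Fill all columns after $3L$ except $5L$.
\item \textbf{Row 2.} Draw the pieces. Fill all columns after $3L$ except $5L$.
\item \textbf{Row 3.} Draw the even rods. Fill all columns after $L$ except $5L$.
The bar in columns $L+1,\dots,5L-1$ is called $R_{m+1}$.
\end{itemize}
Let $n_1$ be the number of empty squares of row~1 left of $R_m$, and let $n_3$ be
the number of empty squares of row~3 left of $R_{m+1}$. Both lie between $1$ and
$L$. Set
\[
\beta=2AF,\qquad \gamma=3L-n_1-1,\qquad g=5L-n_3.
\]
\begin{itemize}
\item \textbf{Row 0.} Fill every column except $\beta$, $\gamma$, and $5L,\dots,9L$.
\end{itemize}
The agent starts at $(2,0)$, and the goal is $(3,g)$. The board has polynomial
size.

\begin{figure}[htbp]
\small
\begin{verbatim}
            0  beta                         L     gamma 3L    g     5L     9L
    row 0   ###.##################################.#################........
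    row 1   1111111111........33333333333333333333333333.###########.#######
    row 2   @HHHHHH.b..HHHHHH.b.HHHHHHHHHHHH.............###########.#######
    row 3   ..........2222222................44444444444444444444444.#######
\end{verbatim}
\caption{Schematic of the board for $m=3$, not to scale. Dots are empty squares and
\texttt{@} is the agent. Every other symbol is a movable block: digit $k$ for rod
$R_k$, \texttt{H} for anchors, \texttt{b} for loose pieces, and \texttt{\#} for the
rest.}
\label{fig:board}
\end{figure}

Write $|H_k|$ for the number of blocks in $H_k$. We will need two estimates:
\begin{equation}\label{eq:long}
|H_1|>\beta,\qquad |H_m|>n_1+2.
\end{equation}
The first holds because $|H_1|\ge5EF-1$. The second holds because
$|H_m|\ge F((m+1)h-E)-1$, whereas $n_1\le F(o_m+U-r_m)+1\le F((m-1)h+E)+1$. Note
also that $(1,\beta)$ lies in the interior of $R_1$.

A \defn{gap} is the space between two consecutive bars of a row, or between a bar
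and the edge of the board. Horizontal pushes never split or reorder bars, so gaps
keep their identity under such pushes, though they may shrink to nothing. Let
$M_0,\dots,M_N$ be the first $N+1$ gaps of row~2, so that $M_i$ has $i$ pieces to
its left. For $1\le k\le m$, let $G_k$ be the gap between $R_{k-1}$ and $R_{k+1}$,
where $R_0$ denotes the left edge of row~3. So $G_k$ lies in row~3 for odd $k$ and
in row~1 for even $k$.

\subsection{The Intended Solution}

Write $X\prec Y$ if $X$ lies left of $Y$ with at least one column strictly between
them. Call a configuration \defn{$c$-open} if
\begin{itemize}
\item its blocks differ from the initial ones only by horizontal translations of
the pieces and of $R_2,\dots,R_{m-1}$;
\item $b\prec b'$ for consecutive pieces $b,b'$, and $R_{k-1}\prec b\prec R_{k+1}$
for each piece $b$ of group $k$; and
\item the agent is in one of the gaps $M_0,\dots,M_N,G_1,\dots,G_m$.
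\end{itemize}
Drawing any layout for $c$ gives a $c$-open arrangement of blocks. In a $c$-open
configuration, the agent can pass each piece of group $k$ by walking through $G_k$.
So it can reach every square of the listed gaps without pushing.

\begin{lemma}\label{lem:open}
The agent can get from any $c$-open configuration to any other.
\end{lemma}

\begin{proof}
Among the bars that are left of their target position, choose a bar $X$ whose left
end is rightmost. If $X\prec Y$ is a required relation, then $Y$ is at or right of
its target. Since the relation holds between the targets, it survives moving $X$
one square right. The agent walks to the left end of $X$ and makes this push, and
the configuration is still $c$-open. Repeat until no bar is left of its target.
Then treat the bars that are right of their targets symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}(1)]
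Let $c,c'$ be consecutive states of a strong solution, differing in coordinate $j$,
with common witness $s$. Choose layouts for $(c,s)$ and $(c',s)$ in which $R_k$ is
flush left in \eqref{eq:slot} for $k\le j$ and flush right for $k>j$. The positions
of the rods then do not depend on $c_j$. So the two layouts differ only in the
position of the one loose piece that changes groups. By Lemma~\ref{lem:open}, the
agent can reach the first layout. It then pushes that piece along row~2 to obtain
the second.

In this way the agent reaches a layout for a final state with $S_1=s_1\ge2A$. Now
$(2,\beta)$ lies in $M_0$. The agent goes there, pushes the block at $(1,\beta)$ up
into row~0, and steps back down. It walks along the open road to $(2,3L)$ and steps
up to $(1,3L)$. There are now $n_1+1$ empty squares to its left in row~1, so it can
push left as far as $(1,\gamma)$. It steps up to $(0,\gamma)$ and pushes right to
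$(0,5L)$, which uses $5L-\gamma\le3L+1$ of the $4L+1$ empty squares at the end of
row~0. Finally it walks down to $(3,5L)$ and pushes left $n_3$ times, arriving at
the goal.
\end{proof}

\subsection{Checking for Vertical Pushes}

For the rest of this section, fix an arbitrary solution of the puzzle. We use two
observations repeatedly. A move empties no square except the agent's destination.
And a horizontal run of blocks stays contiguous as long as none of its blocks
leaves the row.

\begin{lemma}\label{lem:check}
The agent enters row~0 at some point. Call the play before it first does so the
\defn{main phase}. In the main phase:
\begin{enumerate}
\item the agent stays in columns at most $3L+3$;
\item the bars $R_m$ and $R_{m+1}$ stay contiguous, with left ends in columns at
most $L+2$;
\item the only vertical push is a single push from $(2,\beta)$, which moves the
block at $(1,\beta)$ to $(0,\beta)$; and
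\item the agent ends at $(1,\gamma)$, to the right of $R_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Columns.} Suppose that, before entering row~0, the agent moves into a column
between $3L+1$ and $3L+4$ for the first time. This requires an empty square in its
row, in that column or beyond. Such a square is unvisited, so it was empty
initially. It is therefore one of $(1,5L),(2,5L),(3,5L)$, and the move fills it.
This can happen at most three times, proving (1). Since $g\ge4L>3L+3$, the agent
does enter row~0.

\emph{Row 3.} No block can ever leave row~3. So $R_{m+1}$ stays contiguous. There
is never more than one empty square to its right, so its left end stays in a column
at most $L+2$. Initially, $R_{m+1}$ and the blocks to its left number $g$. If $d$
blocks have entered row~3 to its left, its right end is thus in a column at least
$g-1+d$. The goal is eventually empty, so $d=0$ at all times. Also $R_{m+1}$ always
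covers columns $L+2,\dots,g-1$. By (1), it follows that during the main phase no
block enters row~3 at all, and the agent visits row~3 only in columns at most
$L+1$.

\emph{Row 0.} During the main phase, a block can leave row~1 only by filling
$(0,\beta)$ or $(0,\gamma)$, and a square so filled stays filled. While $(0,\beta)$
is empty, the rod $R_1$ is intact. It touches the left edge, so it has not moved,
and $(1,\beta)$ is occupied. Hence the agent's first entry to row~0 is from
$(1,\gamma)$ to $(0,\gamma)$, and that square has never been filled. So the number
$d'$ of blocks that leave row~1 in the main phase is at most one, and only the
block at $(1,\beta)$ can leave.

\emph{Row 1.} It follows that $R_m$ stays contiguous. There are never more than two
empty squares to its right, so its left end stays in a column at most $L+2<\gamma$.
This completes (2). At the end of the main phase $(1,\gamma)$ is empty, so $R_m$
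lies to its left, proving (4).

Initially, $R_m$ and the blocks to its left number $\gamma+1$. If $d$ blocks enter
row~1 to its left during the main phase, then $\gamma+1+d-d'\le\gamma$. Thus $d=0$
and $d'=1$. A block can enter row~1 only by a push from row~3, hence in a column at
most $L+1$. The right end of $R_m$ is always in a column at least
$\gamma-1\ge L+1$, so no block enters to its right either.

We have shown that no block enters row~1 or row~3 in the main phase, and that the
block at $(1,\beta)$ enters row~0. This gives (3).
\end{proof}

Call the push in (3) the \defn{press}. Now delete row~0, and delete the block at
$(1,\beta)$ from the initial board. This splits $R_1$ into two bars with a new gap
$G_0$ between them. No move before the press displaces a block of $R_1$. So the
main phase is a legal play on this three-row board, with the press becoming an
ordinary step, and \emph{all of its pushes are horizontal}.

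We also prepend a round trip without pushes, in which the agent walks from $(2,0)$
to $M_N$ and back, passing each piece of group $k$ of $c^0$ through $G_k$. From now
on we study this play. It has the following properties.

\begin{itemize}
\item[(P1)] A horizontal move keeps the agent in its gap, takes no square from that
gap, and adds no square to any other gap. A bar moves left only when the agent is
to its right in the same row, and moves right only when the agent is to its left in
the same row.
\item[(P2)] The three gaps in column $5L$ are never visited. If $G_{m+1}$ denotes
the gap just right of $R_m$, then the agent steps between $G_{m+1}$ and row~2 only
at $M_N$.
\item[(P3)] The agent is in $M_0$ just before the press, and in $M_N$ at some later
time.
\end{itemize}

Property (P1) is immediate, and with Lemma~\ref{lem:check}(1) it gives the first
part of (P2). For the second part, $G_{m+1}$ has $\gamma$ blocks to its left, so it
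lies in columns at least $\gamma$. The right end of $H_m$ never passes column
$3L+1$, so the gaps $M_i$ with $i<N$ lie in columns at most $3L+1-|H_m|$. This is
less than $\gamma$ by \eqref{eq:long}. For (P3), the square $(2,\beta)$ cannot lie
to the right of $H_1$, again by \eqref{eq:long}, and the play ends in $G_{m+1}$.

\subsection{Future Crossings}

An \defn{excursion} begins when the agent leaves row~2 and ends when it returns. It
stays within a single gap $G_k$, and no piece moves during it. An excursion from
$M_i$ to $M_{i'}$ \defn{crosses} the pieces between these two gaps, in the order of
travel. By (P1), when the excursion ends, $G_k$ contains every column of every
crossed piece. By (P2), any crossing has $0\le k\le m$.

List all crossings in order, one piece at a time, and let $T$ be the number that
precede the press. By (P3), every piece is crossed after the press. So for
$0\le t\le T$, each piece $b$ has a \defn{next crossing}, its first one after the
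first $t$ in the list. Let $\alpha_t(b)$ be the index $k$ of the gap used by that
crossing. Then $\alpha_0(b)$ is the number of the group of $b$ in $c^0$, and
$\alpha_t$ and $\alpha_{t+1}$ differ on at most one piece.

Fix $t$ and write $\alpha=\alpha_t$. Let $\first(b)$ and $\last(b)$ be the extreme
columns of $b$ at its next crossing. These are measured at different times for
different pieces, yet they are consistent with each other.

\begin{lemma}\label{lem:future}
Let $b$ be a piece left of the piece $b'$. Then $\first(b')>\last(b)$. Moreover,
if $i=\alpha(b)$ and $j=\alpha(b')$ have the same parity and $i<j$, then
$\first(b')-\last(b)-1$ is at least the number $\lambda$ of blocks between $G_i$
and $G_j$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be the excursions containing the next crossings of $b$ and $b'$.
If $X=X'$, then $i=j$ and the claim is clear. The argument below uses only (P1),
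which is left-right symmetric, so assume that $X$ comes before $X'$.

The excursion $X$ ends to the left of $b'$. Otherwise it would cross $b$ and then
$b'$, contradicting the choice of $X'$. No excursion between $X$ and $X'$ crosses
$b'$. So between $X$ and $X'$, the agent is left of $b'$ whenever it is in row~2,
and $b'$ does not move left. This proves the first claim.

For the second, let $R$ be the bar immediately left of $G_j$. At the end of $X$,
the gap $G_i$ contains column $\last(b)$, so the right end of $R$ is in a column at
least $\last(b)+\lambda$. Consider the first time after $X$ that the agent steps
from row~2 into the row of $R$, to the right of $R$. This happens at the start of
$X'$ at the latest. Until then $R$ has not moved left, so the step is in a column
greater than $\last(b)+\lambda$. The step is also made from the left of $b'$, so
its column is less than $\first(b')$.
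\end{proof}

We translate this back to intervals. For a piece $b=[u,v]$, define its
\defn{shift} $\sigma(b)$ and its shifted endpoints by
\[
\hat u(b)=u+\sigma(b)=\frac{\first(b)-1}{F},\qquad
\hat v(b)=v+\sigma(b)=\frac{\last(b)+1}{F}.
\]
To treat the ends of the road uniformly, we add four \defn{sentinels} of length
zero. The sentinels $H_{-1},H_0$ are at the point $0$, left of all pieces, with
shift $0$. The sentinels $H_{m+1},H_{m+2}$ are at the point $o_m$, right of all
pieces, with shift $U$. Set $\alpha(H_i)=i$ for each sentinel, and set
$r_0=r_{m+1}=0$, $o_{-1}=0$, and $o_{m+1}=o_m$. Finally, let
\[
\eta=\frac{N+2}{F}=\frac1{4(m+2)}.
\]

\begin{lemma}\label{lem:shifts}
Let $b$ be left of $b'$, where one is a piece and the other is a piece or a
sentinel. Then
\begin{equation}\label{eq:order}
\sigma(b')\ge\sigma(b)-\eta.
\end{equation}
If $i=\alpha(b)$ and $j=\alpha(b')$ have the same parity and $i<j$, then
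\begin{equation}\label{eq:rods}
\hat u(b')-\hat v(b)\ge r_{i+1}+r_{i+3}+\dots+r_{j-1}-\eta,
\end{equation}
except that $2A$ must be subtracted from the right side when $b$ is a piece and
$i=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:future}, the shift drops by at most $1/F$ from one piece to the
next. The first piece has $\first\ge0$, so its shift is at least $-1/F$. The last
piece is crossed through a gap left of $R_m$ or $R_{m+1}$. By
Lemma~\ref{lem:check}(2) it has $\last\le L+1$, so its shift is at most $U+2/F$.
Adding up gives \eqref{eq:order}.

For \eqref{eq:rods}, rod $R_k$ has $Fr_k-1$ blocks for $1\le k\le m$. Here we count
$R_1$ after the deletion and $R_m$ without its extension. Exactly $\beta=2AF$ blocks
of $R_1$ lie left of $G_0$, which accounts for the exception. Let $\lambda$ be the
number of these blocks that lie between $G_i$ and $G_j$, reading a sentinel as the
edge of the board. There are three cases.
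\begin{itemize}
\item If $b$ and $b'$ are pieces, then
$F(\hat u(b')-\hat v(b))+1\ge\lambda$ by Lemma~\ref{lem:future}.
\item If $b$ is a sentinel, the same inequality holds, because $G_j$ contains
column $\first(b')$ at some time and has $\lambda$ blocks to its left.
\item If $b'$ is a sentinel, then $G_i$ contains column $\last(b)$ at some time and
has $\lambda+8L-1$ blocks to its right. So $\last(b)+\lambda\le L+1$, which says
$F(\hat u(b')-\hat v(b))+2\ge\lambda$.
\end{itemize}
At most $m$ rods are involved, so in every case the total rounding error is at most
$(m+2)/F\le\eta$.
\end{proof}

\subsection{Recovering a Weak Solution}

Call $\alpha_t$ \defn{regular} if $\alpha_t(H_k)=k$ for every anchor, and
$\alpha_t(b)\in\{k,k+1\}$ for every loose piece $b$ at joint $k$. Since only one
piece can be reassigned at a time, the anchors lock one another in place.

\begin{lemma}\label{lem:regular}
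For every $0\le t\le T$, the assignment $\alpha_t$ is regular.
\end{lemma}

\begin{proof}
This holds for $t=0$. Suppose $\alpha_{t-1}$ is regular, and $\alpha_t$ differs from
it on the piece $b$, with $\alpha_t(b)=j$. Every anchor other than $b$ is still
assigned its own index. We apply Lemma~\ref{lem:shifts} to $\alpha_t$.

Let $(p,q)=(k-1,k)$ if $b=H_k$, and let $(p,q)=(k,k)$ if $b$ is loose at joint $k$.
We must show that $q\le j\le p+1$.

By \eqref{eq:order}, all shifts lie in $[-\eta,U+\eta]$. So $\hat u(b)$ and
$\hat v(b)$ are within $E$ of $o_p$ and $o_q$, respectively. Likewise
$\hat v(H_i)$ is within $E$ of $o_i$ for $-1\le i\le m$, and $\hat u(H_i)$ is within
$E$ of $o_{i-1}$ for $1\le i\le m+2$. Also $r_i$ is within $E$ of $o_i-o_{i-1}$ for
$0\le i\le m+1$, and $r_i\ge5E$ for $1\le i\le m$.

Suppose $j\ge p+2$. Apply \eqref{eq:rods} to $b$ and whichever of $H_p,H_{p-1}$ has
the parity of $j$; in the second case $j\ge p+3$. We get
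\[
\hat u(b)\ge\hat v(H_p)+r_{p+1}-\eta
\qquad\text{or}\qquad
\hat u(b)\ge\hat v(H_{p-1})+r_p+r_{p+2}-\eta.
\]
As $j\le m$, either inequality gives $\hat u(b)\ge o_p+3E-\eta>o_p+E$, a
contradiction.

Suppose $j\le q-1$. Use whichever of $H_{q+1},H_{q+2}$ has the parity of $j$; in the
second case $j\le q-2$. We get
\[
\hat v(b)\le\hat u(H_{q+1})-r_q+2A+\eta
\qquad\text{or}\qquad
\hat v(b)\le\hat u(H_{q+2})-r_{q+1}-r_{q-1}+2A+\eta.
\]
As $j\ge0$, either inequality gives $\hat v(b)\le o_q-3E+2A+\eta<o_q-E$, again a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}(2)]
For $0\le t\le T$, define a state $c^t$ as follows. For $1\le k\le m$, take the
longest sequence of consecutive pieces that starts with $H_k$ and on which
$\alpha_t$ equals $k$. Let $o_k+c^t_k$ be its right endpoint, before shifting. By
regularity, $c^t_k\in C_k$, and the following piece, if any, is assigned $k+1$. For
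$t=0$ this recovers the initial state. Consecutive states differ in at most one
coordinate, because consecutive assignments differ on at most one loose piece.

Fix $t$, write $c=c^t$, and define the real vector
\[
s_k=\sigma(H_k)-(\omega_0+\dots+\omega_{k-1})\qquad(0\le k\le m+1).
\]
It satisfies (W1). By \eqref{eq:order}, it violates (W2) by at most $\eta$.

For case $k$ of (W3), let $b$ be the piece ending at $o_{k-1}+c_{k-1}$, or $H_0$ if
$k=1$. Let $b'$ be the piece starting at $o_k+c_k$, or $H_{m+1}$ if $k=m$. Then
$\alpha_t(b)=k-1$ and $\alpha_t(b')=k+1$. The exception in
Lemma~\ref{lem:shifts} does not arise, so \eqref{eq:rods} gives
\[
\bigl(o_k+c_k+\sigma(b')\bigr)-\bigl(o_{k-1}+c_{k-1}+\sigma(b)\bigr)\ge r_k-\eta.
\]
By \eqref{eq:order}, $\sigma(b')\le\sigma(H_{k+1})+\eta$ and
$\sigma(b)\ge\sigma(H_{k-1})-\eta$. Substituting these bounds and the definition of
$r_k$ yields
\[
s_{k+1}+c_k\ge s_{k-1}+c_{k-1}-3\eta.
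\]
Since $3\eta<1/(m+2)$, Lemma~\ref{lem:round} shows that $c^t$ is feasible.

Finally, take $t=T$. Just before the press, the agent is at $(2,\beta)$, to the left
of $H_1$. From then until its next crossing, $H_1$ does not move left. So
$\first(H_1)\ge\beta+1$, that is, $s_1=\sigma(H_1)\ge2A$. By Lemma~\ref{lem:round},
$c^T$ is final. Hence $c^0,\dots,c^T$ is a weak solution.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

The goal square in our puzzle initially holds a block. If one requires it to start
empty, then five rows suffice. Add a row~4 that is full except for $(4,g)$, and make
that square the goal. Once it is filled, the agent can never enter row~4. So a
solution pushes nothing into row~4 before arriving, and is a solution of the
four-row puzzle followed by one step down.

\section{Open Problems}\label{sec:open}

With Theorem~\ref{thm:main}, every puzzle in the Push-$k$(F) family is known to be
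PSPACE-complete; see Table~\ref{tab:push}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
& Push-1 & Push-$k$, $k\ge2$ & Push-$*$\\
\hline
No fixed blocks & \cite{MIT25,DL25} & \cite{ACD24}
  & \textbf{Theorem~\ref{thm:main}} (four rows)\\
\hline
Fixed blocks & \cite{ACD24} & \cite{DHH02}
  & \cite{BOS94}; four rows by Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Where each Push-$k$(F) puzzle is proved PSPACE-complete.}
\label{tab:push}
\end{table}

What is the least number of rows for which Push-$*$ is hard? Our simulation runs in
three rows. The fourth records the press and links the checks of the two outer
lanes, and we do not know whether it can be removed.

Our bars have polynomial length, so the construction does not apply to an agent of
constant strength. Is Push-1 or Push-1F PSPACE-complete on boards of constant
height? The construction also depends on stopping a bar at a chosen position. Can
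shift systems be implemented in PushPush-$*$, where pushed blocks slide as far as
they can?

\end{document}
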